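\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{An elementary proof that the full group C$^*$-algebra\\ of the modular group is primitive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, direct construction of continuum many mutually inequivalent representations of $C^*(PSL(2,\Z))$ that are faithful and irreducible. This reproves a theorem of B\'edos and Omland using only elementary Hilbert space arguments. The construction extends to all free products $G_1*G_2$ of countable groups with $|G_1|\geq 2$ and $|G_2|\geq 3$.

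\bigskip
\noindent {\bf MSC 2020}: Primary: 46L05. Secondary: 22D25, 46L09.

\smallskip
\noindent {\bf Keywords}: modular group, primitive C$^*$-algebra, compact perturbation, free product
\end{abstract}

\section{Introduction}

A C$^*$-algebra is primitive when one of its irreducible representations is faithful. For the full C$^*$-algebra of a countable discrete group $G$, this asks for an irreducible unitary representation of $G$ that weakly contains all the others. The two demands pull in opposite directions, since faithfulness is most easily obtained by forming large direct sums.

H.\ Yoshizawa \cite{Y} and M.D.\ Choi \cite{Cho} showed that both can be met for nonabelian free groups. After G.J.\ Murphy \cite{Mur} had treated certain free products in which one factor is a free group, P.\ de la Harpe asked for more examples \cite[Problem 25]{dHa}. E.\ B\'edos and T.\ Omland then proved that $C^*(PSL(2,\Z))$ is primitive, and that its faithful irreducible representations fall into uncountably many equivalence classes \cite[Theorem 2]{BO}. We know of two approaches to their theorem.
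\begin{itemize}
\item[i)] The original one starts from Choi's representation of a free subgroup of index six, twists it, and induces it. It uses the theory of twisted crossed products \cite{PR}, an irreducibility criterion of Mackey type and, to get uncountably many classes, results of Glimm and Dixmier. It was extended to free products of amenable groups in \cite{BO2}, and to their twisted group C$^*$-algebras in \cite{Om}.
\item[ii)] K.\ Dykema and F.\ Torres-Ayala \cite{DT} treat free products of residually finite-dimensional C$^*$-algebras. They combine a theorem of Exel and Loring \cite{EL} with dimension estimates for submanifolds of unitary groups and a sequence of approximations.
\end{itemize}

The purpose of this note is to give a proof that needs none of these tools, not even the case of free groups (see Theorem \ref{main}). Write $PSL(2,\Z)=\langle a,b\mid a^2=b^3=1\rangle$. We take a faithful representation of infinite multiplicity and attach it to an infinite chain of triangles, which are rotated by $b$ and linked by $a$. The strength of the attachment tends to zero along the chain, so faithfulness survives. At the head of the chain there is a cyclic vector, which is an eigenvector of $ab$ for an eigenvalue $\lambda$ of our choice. With countably many exceptions, $\lambda$ is a simple eigenvalue and can be recovered from the representation. This yields irreducibility and inequivalence at the same time.

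Several ingredients are borrowed. Preserving faithfulness under a compact perturbation, and deducing irreducibility from a cyclic eigenvector with a simple eigenvalue, are ideas from the proof of \cite[Theorem 6]{Cho}. A phase is chosen outside a countable set in \cite{Mur} and \cite{BO}, and one free factor is perturbed relative to the other in \cite{DT}. Diagrams of triangles are the usual pictures of coset graphs of the modular group (see e.g.\ \cite{BNW}), and the matrices in (3) below are Halmos dilations \cite{Hal}. Our contribution is the attached chain, which supplies the cyclic eigenvector explicitly.

B\'edos and Omland also asked whether $C^*(G_1*G_2)$ is primitive for all countable groups with $|G_1|\geq2$ and $|G_2|\geq3$. To our knowledge, this has so far been proved only under extra hypotheses on the factors. In the Appendix, which is not needed for the modular group, we use the same construction to answer the question affirmatively (see Theorem \ref{free}).

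\section{On compact perturbations and the modular group}

Groups are countable and discrete, Hilbert spaces are complex, and representations are unital. We regard a group $G$ as a subset of $C^*(G)$, and identify its unitary representations with the representations of $C^*(G)$. The unit circle is denoted by $\T$.

A representation is {\it essential} if $0$ is the only compact operator in its range. Every separable unital C$^*$-algebra has a faithful representation on a separable Hilbert space, and the direct sum of countably infinitely many copies of it is both faithful and essential.

We begin with a form of Choi's observation on compact perturbations.

\begin{lemma}\label{faith}
Let $\pi$ and $\rho$ be representations of a C$^*$-algebra $A$ on Hilbert spaces $\HH\subseteq\KK$, respectively, and let $J:\HH\to\KK$ be the inclusion. Suppose that
$$D(c)=\rho(c)J-J\pi(c)$$
is compact for all $c$ in a set that generates a dense subalgebra of $A$. If $\pi$ is faithful and essential, then so is $\rho$.
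\end{lemma}

\begin{proof}
The map $D$ is linear and bounded, and $D(cd)=\rho(c)D(d)+D(c)\pi(d)$. Hence $D(c)$ is compact for every $c\in A$. If $\rho(c)$ is compact, then so is $\pi(c)=J^*(\rho(c)J-D(c))$, and therefore $c=0$.
\end{proof}

\begin{theorem}[B\'edos--Omland]\label{main}
Let $G=PSL(2,\Z)$. There are a countable set $\Omega\subset\T$ and representations $\rho_\lambda$ of $C^*(G)$, $\lambda\in\T\setminus\Omega$, which are faithful, irreducible and pairwise inequivalent. In particular, $C^*(G)$ is primitive.
\end{theorem}

\begin{proof}
We use the presentation $G=\langle a,b\mid a^2=b^3=1\rangle$. Fix a faithful essential representation $\pi$ of $C^*(G)$ on a separable, infinite-dimensional Hilbert space $\HH$. As $\pi(a)$ is a self-adjoint unitary, $\HH$ has an orthonormal basis $(e_n)_{n\geq1}$ such that $\pi(a)e_n=\varepsilon_ne_n$, with $\varepsilon_n=\pm1$. Let $\LL$ be a Hilbert space with orthonormal basis $\{x_n,y_n,z_n\mid n\geq0\}$, and set $\KK=\HH\oplus\LL$.

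Let $V$ be the unitary on $\KK$ which equals $\pi(b)$ on $\HH$ and acts on $\LL$ by
$$x_n\mapsto y_n\mapsto z_n\mapsto x_n\qquad(n\geq0).$$
The pairs $(x_0,z_0)$, $(y_n,x_{n+1})$ for $n\geq 0$, and $(e_n,z_n)$ for $n\geq1$ partition our basis of $\KK$. For $\lambda\in\T$, define $U_\lambda$ on the planes they span by
\begin{gather}
U_\lambda x_0=\lambda z_0,\qquad U_\lambda z_0=\bar\lambda x_0,\\
U_\lambda y_n=x_{n+1},\qquad U_\lambda x_{n+1}=y_n\qquad(n\geq0),\\
U_\lambda=\varepsilon_n\begin{pmatrix}\cos\frac1n&\sin\frac1n\\[2pt] \sin\frac1n&-\cos\frac1n\end{pmatrix}\quad\text{in the basis }(e_n,z_n)\qquad(n\geq1).
\end{gather}
In the picture below, the arrows show $V$ on $\LL$ and the dashed lines show the pairs.
\begin{center}
\begin{tikzpicture}[>=stealth]
\foreach \n in {0,1,2}{
  \node (x\n) at (3.4*\n,0) {$x_{\n}$};
  \node (y\n) at (3.4*\n+2,0) {$y_{\n}$};
  \node (z\n) at (3.4*\n+1,1.3) {$z_{\n}$};
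  \draw[->] (x\n)--(y\n); \draw[->] (y\n)--(z\n); \draw[->] (z\n)--(x\n);}
\foreach \n in {1,2}{
  \node (e\n) at (3.4*\n+1,2.5) {$e_{\n}$};
  \draw[dashed] (z\n)--(e\n);}
\node (r) at (10.2,0) {$\cdots$};
\draw[dashed] (y0)--(x1) (y1)--(x2) (y2)--(r);
\draw[dashed] (x0) to[bend left=60] node[above left]{$\lambda$} (z0);
\end{tikzpicture}
\end{center}
Each block of $U_\lambda$ is a self-adjoint unitary. Thus $U_\lambda^2=V^3=I$, and there is a representation $\rho_\lambda$ of $C^*(G)$ on $\KK$ with $\rho_\lambda(a)=U_\lambda$ and $\rho_\lambda(b)=V$. Note that
\begin{equation}\label{shift}
U_\lambda Vz_0=\lambda z_0,\qquad U_\lambda Vx_n=x_{n+1}\quad(n\geq0).
\end{equation}
Let $\Omega$ be the set of eigenvalues of the unitary $U_1V$. It is countable because $\KK$ is separable.

{\it a) Each $\rho_\lambda$ is faithful.} Let $J:\HH\to\KK$ be the inclusion. We have $VJ=J\pi(b)$, and (3) gives
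$$\|U_\lambda e_n-\pi(a)e_n\|=2\sin\tfrac1{2n}\leq\tfrac1n.$$
So $U_\lambda J-J\pi(a)$ is Hilbert--Schmidt. Every element of $G$ is a product of $a$'s and $b$'s, so Lemma \ref{faith} applies with the set $\{a,b\}$.

{\it b) The vector $z_0$ is cyclic for each $\rho_\lambda$.} The closed invariant subspace that it generates contains $x_0=Vz_0$. By \eqref{shift} it contains every $x_n$, hence also $y_n=Vx_n$ and $z_n=Vy_n$. Since $\sin\frac1n\neq0$, (3) shows that $e_n$ is a linear combination of $z_n$ and $U_\lambda z_n$. The subspace is therefore all of $\KK$.

{\it c) Every eigenvalue of $U_\lambda V$ on $z_0^\perp$ belongs to $\Omega$.} Suppose that $U_\lambda V\xi=\omega\xi$, where $0\neq\xi\perp z_0$ and $\omega\in\T$. By \eqref{shift},
$$|\langle\xi,x_n\rangle|=|\langle U_\lambda V\xi,U_\lambda Vx_n\rangle|=|\langle\xi,x_{n+1}\rangle|\qquad(n\geq0),$$
so Bessel's inequality forces $\xi\perp x_0$. Now $U_\lambda$ and $U_1$ agree on $\{x_0,z_0\}^\perp$. Hence $V\xi=\omega U_\lambda\xi=\omega U_1\xi$, that is, $U_1V\xi=\omega\xi$. Thus $\omega\in\Omega$.

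{\it d) Irreducibility and inequivalence.} Let $\lambda,\mu\in\T\setminus\Omega$, and let $T\in\B(\KK)$ satisfy $TU_\lambda=U_\mu T$ and $TV=VT$. By \eqref{shift}, $Tz_0\in\ker(U_\mu V-\lambda I)$. The unitary $U_\mu V$ acts as $\mu$ on $\C z_0$, and by c) it does not have $\lambda$ as an eigenvalue on the invariant subspace $z_0^\perp$. So this kernel is $\{0\}$ if $\mu\neq\lambda$, and $\C z_0$ if $\mu=\lambda$.

In the first case $Tz_0=0$, so $T=0$ by b). In the second case $Tz_0=tz_0$ for some $t\in\C$, so $T=tI$ by b). Hence the representations $\rho_\lambda$, $\lambda\in\T\setminus\Omega$, are pairwise inequivalent and irreducible.
\end{proof}

\begin{remark}
It is also observed in \cite{BO} that $C^*(PSL(n,\Z))$ is not primitive for $n\geq3$. We recall the reason for completeness. These groups have property (T): a unitary representation that weakly contains the trivial one has a nonzero invariant vector \cite[Chapter 1]{BHV}. A faithful representation of the full group C$^*$-algebra weakly contains the trivial representation. If it were also irreducible, it would thus be the trivial representation, which is not faithful.
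\end{remark}

\section{Appendix}

The definitions of $U_\lambda$, $V$ and $\Omega$, and steps b)--d) above, use only that $\pi(a)$ and $\pi(b)$ are unitaries on a separable, infinite-dimensional Hilbert space with $\pi(a)^2=\pi(b)^3=I$. For a general free product, such unitaries can be found in the von Neumann algebras generated by the two factors.

\begin{theorem}\label{free}
The conclusion of Theorem \ref{main} holds for $G=G_1*G_2$ whenever $G_1$ and $G_2$ are countable groups with $|G_1|\geq2$ and $|G_2|\geq3$.
\end{theorem}

\begin{proof}
Let $\pi$, acting on $\HH$, be a countably infinite multiple of a faithful representation of $C^*(G)$ on a separable Hilbert space, and set $N_i=\pi(G_i)''$. Then $\dim N_i\geq|G_i|$, and every nonzero projection in $N_i$ has infinite rank.

As $N_1\neq\C I$, it contains a unitary $u_1$ with spectrum $\{1,-1\}$. Next, the unit of $N_2$ is a sum of three nonzero orthogonal projections in $N_2$. Indeed, if $|G_2|\leq4$, then $G_2$ is abelian and $N_2$ is isomorphic to $\C^3$ or $\C^4$. Otherwise $\dim N_2>4$, whereas a von Neumann algebra whose unit is a sum of at most two minimal projections has dimension at most $4$. So $N_2$ contains a unitary $u_2$ whose spectrum consists of the three cube roots of unity.

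Construct $\KK=\HH\oplus\LL$, $U_\lambda$, $V$ and $\Omega$ as before, with $u_1,u_2$ in place of $\pi(a),\pi(b)$. Let $W$ be the unitary on $\KK$ with matrix
$$\begin{pmatrix}\cos\frac1{2n}&-\sin\frac1{2n}\\[2pt] \sin\frac1{2n}&\cos\frac1{2n}\end{pmatrix}\quad\text{in the basis }(e_n,z_n)\qquad(n\geq1),$$
and fixing the remaining basis vectors. Then $W-I$ is compact, and $W^*U_\lambda W$ is given by (1)--(3) with each angle $\frac1n$ replaced by $0$. Hence
$$U_\lambda=W(u_1\oplus v_\lambda)W^*,\qquad V=u_2\oplus v,$$
where $v_\lambda$ and $v$ are unitaries on $\LL$ with $v_\lambda^2=v^3=I$. By (2), both $1$ and $-1$ are eigenvalues of $v_\lambda$ of infinite multiplicity. Likewise, each cube root of unity is an eigenvalue of $v$ of infinite multiplicity. So there are unitaries $Q_\lambda,Q:\HH\to\LL$ with $v_\lambda=Q_\lambda u_1Q_\lambda^*$ and $v=Qu_2Q^*$.

For $X\in\B(\HH)$, set
$$\Phi_{1,\lambda}(X)=W(X\oplus Q_\lambda XQ_\lambda^*)W^*,\qquad \Phi_{2,\lambda}(X)=X\oplus QXQ^*.$$
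These maps are unital $*$-homomorphisms, continuous for the weak operator topology. Let $\rho_\lambda$ be the representation of $G$ given by $\rho_\lambda(g)=\Phi_{i,\lambda}(\pi(g))$ for $g\in G_i$. Since $\Phi_{i,\lambda}(X)J-JX$ is compact for every $X$, Lemma \ref{faith}, applied with the set $G_1\cup G_2$, shows that $\rho_\lambda$ is faithful on $C^*(G)$.

Finally, let $\lambda,\mu\in\T\setminus\Omega$, and let $T$ intertwine $\rho_\lambda$ and $\rho_\mu$. The identity
$$T\,\Phi_{i,\lambda}(X)=\Phi_{i,\mu}(X)\,T$$
holds for $X\in\pi(G_i)$, and hence for all $X\in N_i$ by the bicommutant theorem. Taking $X=u_i$ gives $TU_\lambda=U_\mu T$ and $TV=VT$. By step d), $T$ is zero if $\lambda\neq\mu$, and scalar if $\lambda=\mu$.
\end{proof}

\end{document}
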